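\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KLP}{K_{\mathrm{LP}}}
\newcommand{\KLas}{K_{\mathrm{Las}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Eb}{\overline{E}}

\begin{document}

\title{Tight Thresholds for LP/SDP Hierarchy Decoding\\ of Random LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghazi and Lee proved that linearly many rounds of the Sherali-Adams hierarchy correct at most about a $1/d_c$ fraction of errors on a random $(d_v,d_c)$-regular LDPC code. For the Lasserre hierarchy they obtained about $3/d_c$, when $d_c=3\cdot 2^i+3$. We replace these bounds by tight ones.
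\begin{itemize}
\item For every $d_c\ge5$, linearly many Lasserre rounds fail beyond a $1/(d_c-2)$ fraction of errors. When $d_v\gg\log d_c$, the basic LP already corrects a $(1-o(1))/d_c$ fraction of worst-case errors.
\item For all $3\le d_v<d_c$, the LP and both hierarchies have threshold $\Theta(d_c^{-d_v/(d_v-1)})$ for random errors, with absolute constants.
\item In the whole range $d_v=\Omega(\log d_c)$ where this is $\Theta(1/d_c)$, we find the leading constant for the LP and for Lasserre. The two agree if and only if $\lim(\ln d_c)/d_v\le 0.059\ldots$ Beyond this point, a constant number of rounds corrects a constant factor more errors than the LP.
\item A sublinear number of rounds cannot approach capacity on irregular or spatially coupled ensembles.
\end{itemize}
The sharp lower bound uses a new construction of Lasserre solutions, in which the variables of a constraint need only be pairwise independent given a hidden state.
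\end{abstract}

\section{Introduction}

A $(d_v,d_c)$-regular low-density parity-check (LDPC) code \cite{Gal62} has $n$ variables, each in $d_v$ parity checks, and $m=nd_v/d_c$ checks, each on $d_c$ variables. Random codes of this kind approach the capacity of the binary symmetric channel $\mathrm{BSC}(p)$ when the degrees are large and the decoder finds the nearest codeword. The LP decoder of Feldman, Wainwright and Karger \cite{FWK05} solves a linear relaxation of that problem. It corrects a constant fraction of errors \cite{FMS07,DDKW08,ADS12}, but Vontobel and Koetter \cite{VK06} showed that it fails for $p>1/d_c$. The question of whether LP and SDP hierarchies do better was raised in \cite{FWK05,ADS12}.

Ghazi and Lee \cite{GL14} showed that they cannot do much better. For every received word, they constructed a solution to $\Omega(n)$ Sherali-Adams rounds of value $1/(d_c-3)$ or $1/(d_c-4)$. For $d_c=3\cdot2^i+3$, they constructed a solution to $\Omega(n)$ Lasserre rounds of value $3/(d_c-3)$. They left open the other values of $d_c$, and asked whether hierarchies can approach capacity on irregular or spatially coupled codes.

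Their restriction on $d_c$ came from the need for pairwise independent \emph{subgroups}. Barak, Chan and Kothari \cite{BCK15} and Kothari, Mori, O'Donnell and Witmer \cite{KMOW17} later showed that pairwise uniform \emph{distributions} suffice for Lasserre lower bounds. Chan, Ng and Peng \cite{CNP24} simplified the construction, and Chan, d'Orsi and Xu \cite{CdX26} extended it to a non-uniform marginal. Up to routine checks, these works carry the Sherali-Adams bound of \cite{GL14} over to Lasserre, so we regard $1/(d_c-O(1))$ as the bound to beat. That bound does not depend on $d_v$, and it does not say whether the hierarchy improves on the LP.

We use the ensemble of \cite{GL14} and the same notion of decoding: a relaxation \emph{succeeds} if the transmitted codeword is its unique optimum. ``With high probability'' (w.h.p.) refers to $n\to\infty$ with the degrees fixed, and $\eta>0$ denotes a constant independent of $n$. Every failure of Lasserre is also a failure of Sherali-Adams. Part (a) of our first theorem is only a slight sharpening of the bound just described. Part (b) shows that its leading constant is optimal.

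\begin{theorem}[All check degrees]\label{thm:all}
Let $d_c\ge5$ and consider a random $(d_v,d_c)$-LDPC code.
\begin{itemize}
\item[(a)] W.h.p., for every received word, $\eta n$ rounds of the Lasserre hierarchy have a solution of value $1/(d_c-1)+o(1)$ if $d_c$ is odd, and $1/(d_c-2)+o(1)$ if $d_c$ is even.
\item[(b)] For every $\eps>0$ there is $C$ such that, if $d_c>d_v\ge C\ln d_c$, then w.h.p.\ the LP decoder corrects every pattern of at most $(1-\eps)n/d_c$ errors.
\end{itemize}
\end{theorem}

At any fixed rate, then, the LP corrects all patterns of weight $(1-o(1))n/d_c$, and linearly many Lasserre rounds correct none of weight $(1+o(1))n/d_c$. For smaller $d_v$ the bound $1/d_c$ is not tight. It has the right order only when $d_v=\Omega(\log d_c)$.

\begin{theorem}[The order of the threshold]\label{thm:order}
There is an absolute constant $c>0$ such that the following holds w.h.p.\ on $\mathrm{BSC}(p)$, for all $3\le d_v<d_c$ with $d_c\ge5$. The LP decoder succeeds if $p\le c\,d_c^{-d_v/(d_v-1)}$, and $\eta n$ rounds of the Lasserre hierarchy fail if $p\ge 9\,d_c^{-d_v/(d_v-1)}$.
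\end{theorem}

Our main result gives the leading constant throughout the range $d_v=\Omega(\log d_c)$. Let $\beta_J(a)$ be the least possible probability that $J$ pairwise independent bits, each of mean $a$, have an odd sum. Put $b_J(a)=\beta_J(a)/a$ and $b_J(0)=J$. For $\lambda\in(0,1)$, let $\pi$ be the Poisson distribution of mean $\lambda$, and define
\begin{align*}
\KLP(\lambda)&=\min\{\KL(q\|\pi):\ \lambda q_1\ge\pi_1\}
= e^{-\lambda}\ln\frac1\lambda+(1-e^{-\lambda})\ln\frac{1-e^{-\lambda}}{1-\lambda e^{-\lambda}},\\
\KLas(\lambda)&=\min\{\KL(q\|\pi):\ a\in[0,1],\ \lambda q_J\ge\pi_J\,b_J(a)\text{ for all }J\}.
\end{align*}
Here $q$ ranges over distributions on $\{0,1,2,\dots\}$, and $\KL$ is relative entropy in nats.

\begin{theorem}[Exact thresholds]\label{thm:exact}
Fix $\lambda\in(0,1)$, $\kappa\in[0,\infty)$, and a sequence of pairs $d_v<d_c$ with $d_v\to\infty$ and $(\ln d_c)/d_v\to\kappa$. For all but finitely many of these pairs, the following hold w.h.p.\ on $\mathrm{BSC}(\lambda/d_c)$.
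\begin{itemize}
\item[(a)] The LP decoder succeeds if $\kappa<\KLP(\lambda)$ and fails if $\kappa>\KLP(\lambda)$.
\item[(b)] If $\kappa<\KLas(\lambda)$, then $2d_c$ Lasserre rounds succeed. If $\kappa>\KLas(\lambda)$, then $\eta n$ rounds fail.
\end{itemize}
Moreover, let $\lambda_0=0.671\ldots$ solve $\lambda(2-e^{-\lambda})=1$. Then $\KLas(\lambda)=\KLP(\lambda)$ for $\lambda\ge\lambda_0$, and $\KLas(\lambda)>\KLP(\lambda)$ for $\lambda<\lambda_0$.
\end{theorem}

The function $\KLP$ decreases strictly from $\infty$ to $0$, and $\KLas$ is lower semicontinuous (Appendix~\ref{app:K}). So for every $\kappa>0$ the Lasserre threshold is a constant factor below $1/d_c$. Put $\kappa_0=\KLP(\lambda_0)=0.059\ldots$, which corresponds to $d_v\approx16.9\ln d_c$. If $\kappa\le\kappa_0$, linearly many rounds do not improve the leading constant of the LP. If $\kappa>\kappa_0$, a constant number of rounds does improve it, and linearly many rounds gain nothing further.

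Finally, we answer the second question of \cite{GL14}. Locally sparse families are defined in Section~\ref{sec:prelim}. They include irregular ensembles of bounded degree and spatially coupled ensembles of fixed chain length. For the basic LP, spatial coupling was studied in \cite{BGU14}. Write $H$ for the binary entropy function.

\begin{theorem}[A gap to capacity]\label{thm:cap}
For every $p\in(0,1/2)$ there is $\gamma(p)>0$ with the following property. Suppose that on a locally sparse family of codes, for every $\eta>0$, the decoder with $\eta n$ Lasserre rounds succeeds w.h.p.\ on $\mathrm{BSC}(p)$. Then the rate is at most $1-H(p)-\gamma(p)+o(1)$.
\end{theorem}

\subsection{Proof Techniques}

When $p=\lambda/d_c$, the number $J$ of errors in a check is close to Poisson. A cheap fractional solution should put its weight on correct bits that lie in unusually many checks needing repair. About an $e^{-d_v\KL(q\|\pi)}$ fraction of the correct bits see the profile $q$ of values of $J$. So a typical check contains many such bits when $\KL(q\|\pi)<\kappa$. In the LP, only checks with $J=1$ need repair. The SDP also forces the errors in a check to behave pairwise independently, which creates the demands $b_J(a)$. We prove this by conditioning, following the global correlation method of Barak, Raghavendra and Steurer \cite{BRS11}. That method is used for a similar purpose in \cite{CdX26}.

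The matching solution cannot be pairwise independent. Pairwise independent bits of a fixed parity have total mean at least $1$ unless they all vanish, and we can afford less. We therefore give each check a hidden \emph{activity bit}, and allow a correct bit to be flipped only if all its checks are active. With independent activity bits, this event would have probability $e^{-\Omega(d_v)}$. With pairwise independent ones, it can have probability $\Omega(d_v^{-2})$. We show that the Lasserre hierarchy accepts such nested uses of pairwise independence.

All our positive results rest on one inequality for pseudocodewords, proved by a weighted union bound over their level sets.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:networks} states the general construction of Lasserre solutions, whose proof is in Appendix~\ref{app:network}. Section~\ref{sec:ldpc} proves Theorems~\ref{thm:all}--\ref{thm:exact}, using facts from Appendices~\ref{app:graphs} and~\ref{app:K}. Theorem~\ref{thm:cap} is proved in Appendix~\ref{app:cap}.

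\section{Preliminaries}\label{sec:prelim}

\paragraph{Random Codes.}
We write $k=d_v$ and $D=d_c$, and let $V$ be the set of variables. Each variable has $k$ sockets and each check has $D$. A uniformly random matching of the sockets gives a multigraph. The parity-check graph keeps the edges of odd multiplicity, and w.h.p.\ its check degrees are all $D$ or $D-2$ \cite[Lemma 2]{GL14}. We write $N(\cdot)$ for neighborhoods, $E\subseteq V$ for the set of errors, and $\Eb=V\setminus E$. A \emph{$J$-check} is a check matched to exactly $J$ sockets of $E$.

\paragraph{Local Sparsity.}
Let $e(A)$ count the edges inside a vertex set $A$, and $e(A,B)$ the edges between disjoint sets. A graph is \emph{$(s,\xi)$-sparse} if $e(A)\le(1+\xi)|A|$ whenever $|A|\le s$. A family of parity-check graphs is \emph{locally sparse} if it has bounded degrees, has $o(n)$ cycles of each fixed length, and for every $\xi>0$ is eventually $(\delta n,\xi)$-sparse for some $\delta>0$. The random multigraph has each of these properties w.h.p.\ (Lemma~\ref{lem:sparse}).

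\paragraph{Lasserre Hierarchy.}
A solution to $t$ rounds consists of consistent distributions $X_S$ on the assignments to each set $S$ of at most $2t$ variables, and of vectors $V_S(\sigma)$ for $|S|\le t$. The inner product $\langle V_S(\sigma),V_T(\tau)\rangle$ must equal the probability under $X_{S\cup T}$ that both assignments $\sigma$ and $\tau$ occur. Conditioning on the values of $t'$ variables leaves a solution to $t-t'$ rounds.

\paragraph{Decoders.}
A decoder relaxes the problem of minimizing $\frac1n\sum_vx_v$ over $x\in\{0,1\}^V$ with the same syndrome as $1_E$. The local distribution on each check must be supported on the correct parity. Substitute $Z=x\oplus1_E$, so that every check is even, and put $z_v=\Pr[Z_v=1]$ and $z(A)=\sum_{v\in A}z_v$. The set of feasible $z$ does not depend on $E$, and the decoder succeeds if and only if
\begin{equation}\label{eq:success}
z(E)<z(\Eb)\quad\text{for every feasible }z\ne0 .
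\end{equation}
In particular, success on $E$ implies success on every subset of $E$. The feasible points of the LP generate the \emph{fundamental cone} (see \cite{VK06}), given by
\begin{equation}\label{eq:cone}
z\ge0,\qquad z_i\le\sum_{j\in N(c)\setminus\{i\}}z_j\quad\text{for every check $c$ and }i\in N(c).
\end{equation}
We call its points \emph{pseudocodewords}. They also satisfy \eqref{eq:cone} when $i$ and $j$ range over the sockets of $c$ in the multigraph. With at least $D$ rounds, both hierarchies are at least as strong as the LP \cite[Claim 1]{GL14}.

\paragraph{Pairwise Independent Distributions.}
Call a vector with entries in $[0,1/2]$ \emph{flexible} if, for each parity, it is the mean of a pairwise independent distribution on bit strings of that parity.

\begin{lemma}\label{lem:flex}
A vector with entries in $[0,1/2]$ is flexible if, for some odd $r\ge3$, it has $r$ entries that are at least $1/(r-1)$. Hence it is flexible if, for some $r\ge4$, it has $r$ entries that are at least $1/(r-2)$.
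\end{lemma}
\begin{proof}
Let $b=1/(r-1)$. On the $r$ given coordinates we start from two distributions of \cite{GL14}. The odd one is the all-ones string with probability $b^2$, and a random unit vector otherwise. The even one gives mass $b^2$ to each string of weight two, and the rest to zero. Both have means $b$ and pair moments $b^2$. Set all other coordinates to zero.

To raise the means, draw independent noise bits with suitable biases. Add them modulo $2$ to a sample from whichever of the two distributions gives the required total parity. The law of two coordinates of that sample does not depend on the noise, so the result is pairwise independent. For the last statement, use $r$ or $r-1$ of the entries.
\end{proof}

\section{Solutions from Pairwise Networks}\label{sec:networks}

Let $\Gamma$ be a simple graph whose vertices lie in layers $0,1,2$, with no edge inside a layer. The neighbors of $v$ split into lower neighbors $L(v)$ and upper neighbors $U(v)$. Each vertex carries a variable $y_v$ over its own finite alphabet. A \emph{pairwise network} gives each $v$ a distribution $\mu_v$ of $(y_v,y_{N(v)})$, such that:
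\begin{itemize}
\item[(N1)] For each edge $uv$, the distributions $\mu_u$ and $\mu_v$ give $(y_u,y_v)$ the same law $\mu_{uv}$.
\item[(N2)] Under $\mu_v$, the coordinates of $y_{L(v)}$ are pairwise independent.
\item[(N3)] Under $\mu_v$ conditioned on $y_v$, the tuple $y_{U(v)}$ is independent of $y_{L(v)}$, and its coordinates are pairwise independent.
\end{itemize}

\begin{theorem}\label{thm:network}
For every $\Delta$ there are $\xi>0$ and $C$ such that the following holds for all large $s$. Every pairwise network on an $(s,\xi)$-sparse graph of maximum degree at most $\Delta$ has a solution to $\lfloor s/C\rfloor$ Lasserre rounds in which, for every $v$:
\begin{itemize}
\item the local distribution of $(y_v,y_{N(v)})$ is supported within the support of $\mu_v$;
\item $y_v$ has the law given by $\mu_v$, provided that the ball of radius $C$ around $v$ is a tree.
\end{itemize}
\end{theorem}

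We use two consequences for locally sparse parity-check graphs. In both, $\eta$ depends only on the family of graphs.

\begin{cor}\label{cor:flex}
Let $\nu\in[0,1/2]^V$ be flexible on every check. Then for every syndrome there is a solution to $\eta n$ rounds with $\Pr[x_v=1]=\nu_v$ for all but $o(n)$ variables.
\end{cor}
\begin{proof}
Put the checks in layer $0$ with one-letter alphabets, and the variables in layer $1$.
\end{proof}

\begin{lemma}\label{lem:activity}
Suppose that the variable degrees are at most $k$. Let $E'\subseteq V$ and $a\in(0,1]$. Suppose that numbers $\alpha_c\in(0,1]$ for the checks and $\nu_j\in[0,1/2]$ for $j\notin E'$ satisfy:
\begin{itemize}
\item[(i)] $\alpha_c\ge\beta_J(a)$, where $J=|N(c)\cap E'|$;
\item[(ii)] $(\nu_j/\alpha_c)_{j\in N(c)\setminus E'}$ is flexible for every $c$;
\item[(iii)] for every $j\notin E'$, either $\alpha_c=1$ for all $c\in N(j)$, or $\nu_j\le1/(4k^2)$ and $\alpha_c\ge1/k$ for all $c\in N(j)$.
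\end{itemize}
Then there is a solution to $\eta n$ rounds, with all checks even, in which $z_i=a$ on $E'$ and $z_j=\nu_j$ off $E'$, apart from $o(n)$ variables.
\end{lemma}
\begin{proof}
Put $E'$ in layer $0$, the checks in layer $1$, and the other variables in layer $2$. The state of a check is $y_c=(Z_{N(c)\cap E'},A_c)$, where $A_c$ is its activity bit.

At a check $c$, draw $Z_{N(c)\cap E'}$ from a distribution attaining $\beta_J(a)$. By (i), we can choose $A_c$ of mean $\alpha_c$ so that $A_c=1$ whenever these bits have an odd sum. If $A_c=0$, set all upper neighbors to $0$. If $A_c=1$, use (ii) to draw them pairwise independently, with means $\nu_j/\alpha_c$ and with the parity that makes $c$ even. Then (N2) and (N3) hold at $c$, and
\begin{equation}\label{eq:edge}
\Pr[Z_j=1\mid y_c]=A_c\,\nu_j/\alpha_c .
\end{equation}

At $i\in E'$, draw $Z_i$ with mean $a$. Then draw the neighboring states independently from their conditional laws given $Z_i$.

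At $j\notin E'$, in the first case of (iii), take $Z_j$ and the neighboring states independent. In the second case, choose a prime $\rho\in[k,2k]$ and distinct residues $i_c$ for $c\in N(j)$. Draw uniform residues $\sigma,\tau$ and uniform $w_c\in[0,1]$, all independent. Let $A_c=1$ when $((\sigma+\tau i_c)\bmod\rho)+w_c\le\rho\alpha_c$. These bits are pairwise independent with means $\alpha_c$. They all equal $1$ on the event $\sigma=\tau=0$, which has probability $\rho^{-2}\ge\nu_j$. Let $Z_j$ indicate a subevent of probability $\nu_j$. Finally, draw the states $y_c$ independently from their conditional laws given $A_c$. This gives (N2) and \eqref{eq:edge}, and hence (N1). Now apply Theorem~\ref{thm:network}.
\end{proof}

\section{Decoding Random $(d_v,d_c)$-LDPC Codes}\label{sec:ldpc}

Section~\ref{sec:ineq} proves Theorems~\ref{thm:all} and~\ref{thm:order}. Sections~\ref{sec:above} and~\ref{sec:below} prove the two directions of Theorem~\ref{thm:exact}. When the degrees vary, asymptotic notation refers to letting $n\to\infty$ first and then $k\to\infty$.

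\subsection{An Inequality for Pseudocodewords}\label{sec:ineq}

Fix an integer $1\le N\le n/D$, and let $h(r)=\max(0,\lfloor\ln(N/r)\rfloor)$. Given $z$, sort the variables by decreasing $z_v$, and give the $r$th one the \emph{level} $h_v=h(r)$.

\begin{lemma}\label{lem:main}
Let $k\ge3$, fix a set $E$ of size $N$, and let $\lambda=ND/n$. W.h.p., every pseudocodeword satisfies
\[
k\ln(1/\lambda)\,z(E)+\Big(\frac k3-1\Big)\sum_vh_vz_v\ \le\ \ln(D/\lambda)\,z(\Eb)+15k\,z(V).
\]
\end{lemma}
\begin{proof}
Put $\Lambda=\ln(1/\lambda)$ and $\Lambda'=\ln(D/\lambda)=\ln(n/N)$. A \emph{$t$-configuration} is a set $A$ of at most $t$ variables with integer levels $h_v\ge h(t)$, in which at most $Ne^{-h}$ variables have level at least $h$, for each $h\ge1$. Order $A$ by decreasing level, with errors first within a level. In each check $c$, the first socket of $A$ is the \emph{leader}, whose level we call $h_c$. The other sockets of $A$ are \emph{followers}. Let $X(A)$ count the followers in checks that meet $A\cap E$. Let $Y(A)$ be the sum of $(2h_c+h_v)/3$ over all followers, where $v$ is the follower's variable and $c$ is its check. We claim that w.h.p., for all $t$ and all $t$-configurations,
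\begin{equation}\label{eq:config}
\Lambda X(A)+Y(A)\le\sum_{v\in A}h_v+\Lambda'|A\setminus E|+(3k+12)t+\ln n .
\end{equation}

Call a variable \emph{heavy} if it is an error or has positive level. Charge $\Lambda+(2h_c+h_v)/3$ to each follower of a heavy leader. The total charge is at least the left side of \eqref{eq:config}. At most $kNe^{-h}$ checks have a heavy leader of level $h$. So the total charge is at most $\sum_hkNe^{-h}D(\Lambda+h)\le kn\lambda(2\Lambda+1)\le3kn/2$, which settles the case $t>n/2$.

For $t\le n/2$, expose the sockets of $A$ in order. Given the past, a socket follows a heavy leader of level $h$ with probability at most $2\lambda e^{-h}$. So a socket of $v$ has, given the past,
\[
\E\,e^{\text{charge}}\le1+2\sum_{h\ge h_v}e^{-(h-h_v)/3}\le e^3 .
\]
By Markov's inequality, $A$ violates \eqref{eq:config} with probability at most $n^{-1}e^{-12t}\prod_{v\in A}\omega_ve^{-h_v}$, where $\omega_v=1$ on $E$ and $\omega_v=N/n$ on $\Eb$. Since $Ne^{-h(t)}\le et$, the sum of these products over all $t$-configurations is at most
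\[
\exp\Big(\sum_v\omega_v\sum_{h\ge h(t)}e^{-h}\Big)\le\exp\big(4Ne^{-h(t)}\big)\le e^{11t}.
\]
Summing over $t$ proves the claim.

Let $z$ be a pseudocodeword and $A_u=\{v:z_v>u\}$. Both $A_u$ and $A_u\cap E$ are $|A_u|$-configurations. Add \eqref{eq:config} for these two sets and integrate over $0\le u<\max z$. Put $Q=\sum_Vh_vz_v+\sum_Eh_vz_v$. The right side becomes
\[
Q+\Lambda'z(\Eb)+(6k+24)z(V)+2\ln n\cdot\max z ,
\]
which is at most $Q+\Lambda'z(\Eb)+15k\,z(V)$ by Lemma~\ref{lem:max}. We bound the left side one check at a time.

Let $i$ be the error socket of the check with the largest $z$-value, if there is one. The check contributes $\sum_{j\ne i}\min(z_i,z_j)$ to $\int X(A_u)$, and this is at least $z_i$ by \eqref{eq:cone}. To $\int X(A_u\cap E)$ it contributes the values of its other error sockets. So the two $X$-integrals total at least $k\,z(E)$.

Next let $v$ be the socket of the check that comes first in the order of $z$. By \eqref{eq:cone}, the check contributes to $\int Y(A_u)$ the amount
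\[
\sum_{j\ne v}z_j\frac{2h_v+h_j}3\ \ge\ \frac13h_vz_v+\frac13\sum_jh_jz_j .
\]
To $\int Y(A_u\cap E)$ it contributes at least the sum of $h_jz_j$ over all its error sockets but the first. The omitted term is at most $h_vz_v$. So the two $Y$-integrals total at least $kQ/3$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:spread}
Suppose that $k\to\infty$ and $\ln D=O(k)$. Then w.h.p., every pseudocodeword $z$ and every set $A$ of size $o(n/D)$ satisfy $z(A)=o(z(V))$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:main} with $N=\lfloor n/(2D)\rfloor$ gives $\sum h_vz_v=O(z(V))$. So for each integer $h\ge1$, the $\lfloor Ne^{-h}\rfloor$ largest coordinates sum to $O(z(V)/h)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:all}.}
For (a), give mean $1/2$ to the $o(n)$ variables in checks of degree $D-2\ge3$. Give every other variable mean $1/(D-1)$ if $D$ is odd, and $1/(D-2)$ if $D$ is even. Apply Lemma~\ref{lem:flex} and Corollary~\ref{cor:flex}.

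For (b), it suffices to treat a sequence of degrees with $\ln D=o(k)$, and sets $E$ of size $N=\lfloor\lambda n/D\rfloor$ with $\lambda=1-\eps$. Let $u_v$ count the sockets of $v$ in $1$-checks. Fix $E$, a set $A\subseteq E$, a set $T\subseteq\Eb$ with $|T|\le N$, and $\delta>0$. Except with probability $e^{-\Omega(m)}$,
\[
\sum_{v\in A}u_v\ge e^{-\lambda}k|A|-\delta m,\qquad \sum_{v\in T}u_v\le\lambda e^{-\lambda}k|T|+\delta m .
\]
The first bound is Lemma~\ref{lem:disc}. That lemma also shows that about $\lambda e^{-\lambda}m$ checks are $1$-checks. Once the sockets of $E$ are exposed, the second sum is hypergeometric, which gives the second bound. There are only $e^{O(N\ln D)}=e^{o(m)}$ triples $(E,A,T)$, so w.h.p.\ both bounds hold for all of them.

Thus for every $E$, apart from $o(N)$ variables, we have $u_v\ge(e^{-\lambda}-o(1))k$ on $E$ and $u_v\le(\lambda e^{-\lambda}+o(1))k$ on $\Eb$. Summing \eqref{eq:cone} over the $1$-checks gives $\sum_Eu_vz_v\le\sum_{\Eb}u_vz_v$. By Corollary~\ref{cor:spread}, $z(E)\le\lambda z(\Eb)+o(z(V))$, which implies \eqref{eq:success}.\qed

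\paragraph{Proof of Theorem~\ref{thm:order}.}
Take $c=e^{-47}$. W.h.p.\ we can enlarge $E$, independently of the graph, to size $N=\lfloor e^{-46}D^{-k/(k-1)}n\rfloor$. Suppose that a nonzero pseudocodeword has $z(E)\ge z(\Eb)$. Lemma~\ref{lem:main} gives $k\ln(1/\lambda)\le\ln(D/\lambda)+30k$, so $\ln(1/\lambda)\le(\ln D)/(k-1)+45$. This contradicts the choice of $N$.

For the converse, let $\lambda=5D^{-1/(k-1)}$. If $\lambda\ge1$, then $p\ge9/(5D)>1/(D-2)$, and Theorem~\ref{thm:all}(a) applies. Otherwise we use Gallager's counting argument. By monotonicity it suffices to prove failure at $p=\lambda/D$. A typical error pattern has probability at most $p^{pn}e^{o(n)}$, and its syndrome has weight at most $(\lambda+o(1))m$. There are at most $(e/\lambda)^{kpn}e^{o(n)}$ such syndromes, and at most one pattern is decoded for each. Since $p(e/\lambda)^k=e^k/5^{k-1}<1$, the success probability tends to zero.\qed

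\subsection{Solutions above the Threshold}\label{sec:above}

\begin{lemma}\label{lem:above}
In the setting of Theorem~\ref{thm:exact}, the LP fails if $\kappa>\KLP(\lambda)$, and $\eta n$ Lasserre rounds fail if $\kappa>\KLas(\lambda)$.
\end{lemma}
\begin{proof}
Take a minimizer $q$. For the LP, put $a=1$, $b_1=1$, and $b_J=0$ for $J\ne1$. For Lasserre, let $a$ be the minimizing value and put $b_J=b_J(a)$. We may assume that $a>0$, because $b_J(1)\le b_J(0)$. In both cases $(b_J)$ is bounded, $b_J\le J$ and $b_2<2$. Hence $\eps_0=\lambda-\sum\pi_Jb_J$ is positive.

\emph{Creating slack.} Mix the density $q_J/\pi_J$ with a small multiple of the density $(b_J+\eps_0)/\lambda$. Then, for a large $J_0$, replace its values at $J\ge J_0$ by $(1+\sup b)/\lambda$, and renormalize. For some $\eps\in(0,0.1)$, this gives a density $g$ with respect to $\pi$ that is constant on $J\ge J_0$ and satisfies
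\begin{equation}\label{eq:slack}
\sum_J\pi_Jg_J\ln g_J<\kappa,\qquad \lambda g_J\ge(1+4\eps)\max(b_J,\eps).
\end{equation}

\emph{Helpers.} The \emph{type} of a $J$-check is $\min(J,J_0)$. Let $\bar\pi$ be the law of the type under $\pi$. Let $\hat\pi$ be the law of $\min(\mathrm{Bin}(D-1,p),J_0)$, so that $\hat\pi\to\bar\pi$. Choose integers $k_\tau=(\bar\pi_\tau g_\tau+o(1))k$ with sum $k$. A \emph{helper} is a variable of $\Eb$ with exactly $k_\tau$ sockets in checks of type $\tau$, for every $\tau$. A variable of $\Eb$ with a tree-like neighborhood is a helper with probability $P=k!\prod_\tau\hat\pi_\tau^{k_\tau}/k_\tau!$. By Stirling's formula and \eqref{eq:slack}, $R:=DP\ge e^{\Omega(k)}$.

Call a $J$-check \emph{bad} if its ball of radius $3$ is not a tree, or if it has fewer than $(1-\eps)Rg_J$ helpers. Consider a check whose ball is a tree, and condition on its having $J\le\sqrt D$ errors and type $\tau$. Its number of helpers is $\mathrm{Bin}(D-J,\,Pk_\tau/(k\hat\pi_\tau))$, with mean $(1+o(1))Rg_J$. Also $\Pr[J>\sqrt D]\le1/\lfloor\sqrt D\rfloor!$ and $D\ge R$. By the Chernoff bound, the check is bad with probability at most $\exp(-e^{\Omega(k)})$. All these events depend on bounded neighborhoods. By Chebyshev's inequality, w.h.p.\ there are at most $(1+o(1))nP$ helpers and at most $m\exp(-e^{\Omega(k)})$ bad checks.

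\emph{The solution.} Let $V_1$ be the set of variables adjacent to a bad check. Let $V_2$ be the set of helpers outside $V_1$ that share a check with $V_1$. Since $D=e^{O(k)}$, we have $|V_1\cup V_2|=o(n/D)$. Put $E'=E\setminus V_1$, and for $j\notin E'$ define
\[
\nu_j=\begin{cases}
1/2&j\in V_1,\\
1/(4k^2)&j\in V_2,\\
\nu:=(1-\eps)\lambda a/R&j\text{ is any other helper},\\
0&\text{otherwise.}
\end{cases}
\]
Put $\alpha_c=1$ for checks adjacent to $V_1$, and $\alpha_c=a\max(b_J,\eps)$ for every other $J$-check. We have
\begin{equation}\label{eq:cost}
a|E'|=(1-o(1))\lambda an/D,\qquad\sum_j\nu_j\le(1-\eps+o(1))\lambda an/D .
\end{equation}
There are three kinds of checks. In a bad check, all variables have $\nu_j=1/2$. Any other check adjacent to $V_1$ has $e^{\Omega(k)}$ helpers, each with $\nu_j\ge1/(4k^2)$. Each remaining check has some number $r\ge(1-\eps)Rg_J$ of helpers, each with $\nu\le\nu_j\le1/(4k^2)$. For such a check, \eqref{eq:slack} gives
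\begin{equation}\label{eq:supply}
r\nu\ge(1-\eps)^2(1+4\eps)\alpha_c\ge(1+\eps)\alpha_c .
\end{equation}

For Lasserre and large $k$, Lemma~\ref{lem:flex} gives condition (ii) of Lemma~\ref{lem:activity} for all three kinds of checks. Conditions (i) and (iii) hold by construction. By \eqref{eq:cost}, the resulting solution violates \eqref{eq:success}.

For the LP, put $z=1$ on $E\cup V_1$ and $z_j=\nu_j$ elsewhere. Checks of the first two kinds have total weight at least $2$, so they satisfy \eqref{eq:cone}. In a check of the third kind, \eqref{eq:supply} shows that the helpers have total weight at least $\eps\ge 2/(4k^2)$, and at least $1$ if $J=1$. This gives \eqref{eq:cone} again. So $z$ is a pseudocodeword, and by \eqref{eq:cost} a small multiple of it violates \eqref{eq:success}.
\end{proof}

\subsection{Decoding below the Threshold}\label{sec:below}

\begin{lemma}\label{lem:below}
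In the setting of Theorem~\ref{thm:exact}, the LP succeeds if $\kappa<\KLP(\lambda)$, and $2D$ Lasserre rounds succeed if $\kappa<\KLas(\lambda)$.
\end{lemma}
\begin{proof}
For fixed $J_0$, define types and $\bar\pi$ as above. The \emph{profile} of $j\in\Eb$ is the empirical distribution of the types of its $k$ checks. Fix $\delta>0$. By the method of types, a variable of $\Eb$ with a tree-like neighborhood has $\KL(\text{profile}\,\|\,\bar\pi)>\kappa+\delta$ with probability at most $e^{-(\kappa+\delta-o(1))k}=o(1/D)$. So w.h.p.\ only $o(n/D)$ variables of $\Eb$ are exceptional in this sense.

Suppose that for infinitely many degree pairs the decoder does not succeed w.h.p. For each such pair, choose a large instance on which it fails. By a diagonal choice, we may assume that along these instances $|E|=(\lambda+o(1))n/D$, and that the last paragraph, Corollary~\ref{cor:spread} and Lemma~\ref{lem:disc} apply for all fixed parameters. Take a feasible $z\ne0$ with $z(\Eb)\le z(E)$. We will deduce that $\KLP(\lambda)\le\kappa$ or $\KLas(\lambda)\le\kappa$, respectively.

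\emph{Conditioning (Lasserre only).} Expectations here are taken in the Lasserre solution. Let $M$ be the average of $Z_i$ over $E$. Let $\hat M$ be its average over $k$ independent uniform samples from $E$. Averaged over the samples, $\E(M-\hat M)^2=\E(M-M^2)/k\le\E M/k$. Conditioning on the sampled variables makes $\hat M$ constant. So the conditioned solutions have, on average, $|E|\Var M\le z(E)/k$. On average they therefore satisfy
\[
z(\Eb)+\sqrt k\,|E|\Var M\le(1+1/\sqrt k)\,z(E),
\]
and one of them with $z(E)>0$ satisfies this inequality itself. Pass to that solution, which has at least $D$ rounds.

For either decoder, put $a=z(E)/|E|$. We now have $z(\Eb)\le(1+o(1))z(E)$ and $k\,z(E)=(\lambda+o(1))ma$. For Lasserre, also $\E M^2=a^2+o(a)$.

\emph{Moments in a check.} Fix $J\ge1$. Choose a uniformly random $J$-check, and let $S$ be the sum of $Z$ over its error sockets. We claim that
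\begin{equation}\label{eq:moments}
\E S=Ja+o(a),\qquad\text{and for Lasserre,}\quad\E S(S-1)=J(J-1)a^2+o(a).
\end{equation}
In the notation of Lemma~\ref{lem:disc}, let $B_{ij}=n_J(\{i\},\{j\})-m\pi_JJ(J-1)/|E|^2$ for $i,j\in E$. This matrix has cut norm $o(m)$ and absolute row sums $O(k)$. For the second claim we need $\sum B_{ij}\langle V_i,V_j\rangle=o(ma)$, where $V_i=V_{\{i\}}(1)$.

Let $K\to\infty$ slowly. At most $|E|/K$ errors have $z_i>Ka$, so by Corollary~\ref{cor:spread} their total weight is $o(z(E))$. Since $0\le\langle V_i,V_j\rangle\le z_i$, the terms involving them contribute $o(ma)$. The other vectors have squared norm at most $Ka$. Grothendieck's inequality bounds $|\sum B_{ij}\langle u_i,u_j\rangle|$ by a constant times the cut norm, for vectors $u_i$ of norm at most $1$ (see \cite{AN06}). So the other terms contribute $O(Ka)\cdot o(m)=o(ma)$. The first claim follows from the same truncation and the estimate for $n_J(A)$, applied to the level sets of $z$.

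\emph{Demands.} Let $k\,z(\Eb)\,q_J$ be the total $z$-weight of the sockets of $\Eb$ in $J$-checks. For either decoder, \eqref{eq:cone} and \eqref{eq:moments} give $k\,z(\Eb)\,q_1\ge(\pi_1-o(1))ma$. Hence $z(\Eb)=\Omega(z(V))$, the $q_J$ form a distribution, and $\lambda q_1\ge\pi_1-o(1)$.

For Lasserre, consider the least value of $\Pr[S\text{ odd}]$ over laws on $\{0,\dots,J\}$ with given $\E S$ and $\E S(S-1)$. It is the value of a linear program, so it is Lipschitz in these two moments on its domain. At $(Ja,J(J-1)a^2)$ it equals $\beta_J(a)$, by symmetrization. So \eqref{eq:moments} gives $\Pr[S\text{ odd}]\ge\beta_J(a)-o(a)$. Whenever $S$ is odd, some variable of $\Eb$ in the check equals $1$. Therefore $\lambda q_J\ge\pi_Jb_J(a)-o(1)$ for every $J$.

\emph{Entropy.} The law of the type under $q$ is the $z$-weighted average of the profiles. By Corollary~\ref{cor:spread}, the exceptional variables have weight $o(1)$ in this average. By convexity, this law has relative entropy at most $\kappa+o(1)$ with respect to $\bar\pi$, for every $J_0$. In particular, the distributions $q$ are tight. Pass to a subsequence on which $q$ and $a$ converge. The limit has $\KL(q\|\pi)\le\kappa$. Since each $b_J$ is continuous (Appendix~\ref{app:K}), the limit is feasible in the definition of $\KLP$ or $\KLas$, respectively.
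\end{proof}

\paragraph{Proof of Theorem~\ref{thm:exact}.}
Lemmas~\ref{lem:above} and~\ref{lem:below} give (a) and (b). Since $b_1\equiv1$, we have $\KLas\ge\KLP$. The unique minimizer for $\KLP$ has $\lambda q_1=\pi_1$ and $\lambda q_J=\theta\pi_J$ for $J\ne1$, where
\begin{equation}\label{eq:theta}
\theta=\frac{\lambda(1-e^{-\lambda})}{1-\lambda e^{-\lambda}} .
\end{equation}
The minimum defining $\KLas$ is attained (Appendix~\ref{app:K}). So equality holds exactly when some $a$ has $b_J(a)\le\theta$ for all $J\ge2$. By Lemma~\ref{lem:half} this means $\theta\ge1/2$, that is, $\lambda(2-e^{-\lambda})\ge1$.\qed

\section{Conclusion}

We have located the threshold of hierarchy decoding up to an absolute constant for all degrees, and up to a factor $1+o(1)$ for the LP and Lasserre when $d_v=\Omega(\log d_c)$. We have not found the leading constant when $d_v=o(\log d_c)$, nor the exact threshold of a fixed pair such as $(3,6)$. For $\kappa>\kappa_0$, our results only place the Sherali-Adams threshold between those of the LP and of Lasserre.

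\appendix

\section{Proof of Theorem~\ref{thm:network}}\label{app:network}

The plan of defining product distributions on closed sets and then orthogonalizing locally comes from \cite{BGMT12,BCK15,KMOW17,CNP24}. Condition (C1) below is a form of the self-sufficiency of \cite{Hru93}. The new step is a notion of closed set under which two closed sets are conditionally independent, even though neighbors of a vertex may be correlated.

Let $\zeta=1/100$, $\xi=\zeta/(2+6\Delta)$ and $s'=s/(2+6\Delta)$. Call a vertex set $F$ \emph{closed} if:
\begin{itemize}
\item[(C1)] $e(W)+e(W,F)\le(1+\zeta)|W|$ for every $W$ disjoint from $F$ with $|W|\le s'$;
\item[(C2)] $L(v)\subseteq F$ for every $v\in F$;
\item[(C3)] for every $v\in F$, either $U(v)\subseteq F$ or $|U(v)\cap F|\le1$.
\end{itemize}
The empty set is closed. If $F$ and $G$ are closed, then so is $F\cap G$. For (C1), add the inequality for $W\setminus F$ and $F$ to the inequality for $W\cap F$ and $G$.

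\begin{lemma}\label{lem:closure}
Let $C_1=2(1+\Delta)^3/\xi$. Every set $S$ with $|S|\le\xi s/4$ lies in a closed set $F(S)$ of size at most $C_1|S|$.
\end{lemma}
\begin{proof}
Start with $F_0=S$. While some $W$ disjoint from $F_0$, with $|W|\le s/2$, violates
\begin{equation}\label{eq:strong}
e(W)+e(W,F_0)\le(1+2\xi)|W|,
\end{equation}
add it to $F_0$. After each step, $(1+2\xi)(|F_0|-|S|)\le e(F_0)\le(1+\xi)|F_0|$. So $|F_0|\le2|S|/\xi\le s/2$ throughout.

Let $F$ be the least set that contains $F_0\cup N(F_0)$ and satisfies (C2). Then $|F|\le C_1|S|$. Give each $v\in F\setminus F_0$ a \emph{parent}: a neighbor in $F_0$ if there is one, and otherwise an upper neighbor in $F$. Following parents leads to $F_0$ within three steps. For $X\subseteq F\setminus F_0$, let $\hat X$ consist of $X$ and its ancestors outside $F_0$. Then $|\hat X|\le3|X|$, and the parent edges contribute $|\hat X|$ to $e(\hat X)+e(\hat X,F_0)$.

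Suppose that $v\in F\setminus F_0$ has an upper neighbor $w\in F$ other than its parent. Then $vw$ is not a parent edge. For $X=\{v,w\}\setminus F_0$, the set $\hat X$ has at most $6$ vertices and an extra edge, which violates \eqref{eq:strong}. This proves (C3).

For (C1), let $X=N(W)\cap(F\setminus F_0)$, and apply \eqref{eq:strong} to $W\cup\hat X$. This set has size at most $(1+3\Delta)|W|\le s/2$. We get $e(W)+e(W,F)+|\hat X|\le(1+2\xi)(|W|+|\hat X|)$, which gives (C1).
\end{proof}

\paragraph{Local Distributions.}
For a vertex set $A$, define
\[
P_A(y_A)=\prod_{v\in A}\mu_v(y_v,y_{N(v)\cap A})\Big/\prod_{\text{edges }uv\text{ in }A}\mu_{uv}(y_u,y_v),
\]
with value $0$ if a denominator vanishes. Call $v\in A$ \emph{removable} in either of two cases:
\begin{itemize}
\item $v$ has at most one neighbor in $A$;
\item $v$ has exactly two neighbors $u,w$ in $A$, both lower, and each has at most two upper neighbors in $A$.
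\end{itemize}
If $v$ is removable, then $\sum_{y_v}P_A=P_{A\setminus\{v\}}$. In the first case this follows from (N1). In the second, (N3) at $u$ and $w$ gives
\[
P_A=P_{A\setminus\{v\}}\cdot\frac{\mu_v(y_v,y_u,y_w)}{\mu_v(y_u)\,\mu_v(y_w)},
\]
and the last factor sums to $1$ by (N2).

\begin{lemma}\label{lem:peel}
If $F$ and $G$ are closed, $A\supsetneq F\cup G$ and $|A|\le s'$, then some vertex of $B=A\setminus(F\cup G)$ is removable.
\end{lemma}
\begin{proof}
Suppose not. Degrees are taken in $A$, so every vertex of $B$ has degree at least $2$. Call it \emph{plain} if it has degree exactly $2$. A cycle of plain vertices, or a path of six, would contain a vertex lying above two plain neighbors, since there are only three layers. That vertex would be removable. So the plain vertices form paths of at most five vertices.

Let $W$ be a component of $B$. Put $r=e(W)-|W|\ge-1$ and $f=e(W,F\cup G)$. By (C1) for $F$ and for $G$,
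\[
x:=\sum_{v\in W}(\deg v-2)=2r+f\le2\zeta|W| .
\]
At most $x$ vertices of $W$ are not plain, and their degrees sum to at most $3x$. Also $f\le x+2$. So $W$ has at most $(3x+f)/2\le2x+1$ maximal plain paths, and $|W|\le11x+5\le22\zeta|W|+5$. Hence $|W|\le6$ and $x=0$, so $W$ is a plain path. By (C1), it sends at most one edge to $F$ and at most one to $G$. It therefore joins some $u\in F\setminus G$ to some $w\in G\setminus F$.

No second component $W'$ is adjacent to $u$. Otherwise $W\cup\{u\}\cup W'$ would be a path of at most $11$ vertices with two edges to $G$, contradicting (C1). By (C2), the neighbor of $u$ in $W$ is an upper neighbor, and $u$ has no upper neighbor in $G$. By (C3), $u$ has at most one upper neighbor in $F$. So $u$ has at most two upper neighbors in $A$, and the same holds for $w$. The path from $u$ through $W$ to $w$ starts upward and ends downward. So some vertex of $W$ lies above both its neighbors, and that vertex is removable.
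\end{proof}

Taking $F=G=\emptyset$ shows that $P_A$ is a probability distribution whenever $|A|\le s'$. In general, its marginal on $F\cup G$ is $P_{F\cup G}$, and its marginal on a closed subset $F$ is $P_F$.

\paragraph{Conditional Independence.}
For closed $F$ and $G$, we claim that $P_{F\cup G}P_{F\cap G}=P_FP_G$. By (C2), no edge joins $F\setminus G$ to $G\setminus F$. So the edge factors on the two sides agree, and so do the factors of vertices outside $F\cap G$. For $v\in F\cap G$, compare $N(v)\cap F$ with $N(v)\cap G$. If these sets are nested, the factors of $v$ agree trivially. Otherwise, by (C2) and (C3), they are $L(v)\cup\{u\}$ and $L(v)\cup\{w\}$ for upper neighbors $u,w$, and the factors agree by (N3). Thus $y_F$ and $y_G$ are independent given $y_{F\cap G}$ under $P_A$, for every $A\supseteq F\cup G$ with $|A|\le s'$.

\paragraph{Vectors.}
Let $t=\lfloor s'/(4C_1)\rfloor$. For $|S|\le2t$, let $X_S$ be the marginal of $P_{F(S)}$. These distributions are consistent, because $X_S$ and $X_T$ are both marginals of $P_{F(S)\cup F(T)}$.

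For closed $F$ with $|F|\le C_1t$, let $\mathcal N_F\subseteq L^2(P_F)$ be the space of functions orthogonal to every function of $y_{F'}$, for all closed $F'\subsetneq F$. By induction, every function of $y_F$ is almost surely a sum of elements of the spaces $\mathcal N_{F'}$ with $F'\subseteq F$ closed. If $\phi\in\mathcal N_F$ and $\psi\in\mathcal N_G$ with $F\ne G$, then
\[
\E[\phi\psi]=\E\big[\E[\phi\mid y_{F\cap G}]\,\E[\psi\mid y_{F\cap G}]\big]=0,
\]
because $F\cap G$ is a proper closed subset of $F$ or of $G$.

For $|S|\le t$, decompose the indicator of $y_S=\sigma$ in this way inside $F(S)$. Let $V_S(\sigma)\in\bigoplus_F\mathcal N_F$ be the list of its components. Now compute under $P_A$ with $A=F(S)\cup F(T)\cup F(S\cup T)$, a set of size at most $s'$. By the orthogonality above, $\langle V_S(\sigma),V_T(\tau)\rangle$ is the probability that $y_S=\sigma$ and $y_T=\tau$. So we have a solution to $t$ rounds.

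The support statement holds because $\mu_v$ is a factor of $P_F$ whenever $F\supseteq\{v\}\cup N(v)$. Finally, $P_{F(\{v\})}$ is a product over connected components. If the ball of radius $C_1$ around $v$ is a tree, then so is the component of $v$. Removing leaves from it leaves $P_{\{v\}}$, which is the prescribed law of $y_v$.\qed

\section{Properties of Random LDPC Codes}\label{app:graphs}

\begin{lemma}\label{lem:sparse}
Consider a random multigraph of bounded degree on at most $Cn$ vertices. Suppose that any list of $t\le n/C$ vertex pairs appears as $t$ distinct edges with probability at most $(C/n)^t$. Then each condition of local sparsity holds w.h.p.
\end{lemma}

The hypothesis holds for uniform matchings between classes of $\Omega(n)$ sockets. This covers the regular, irregular and spatially coupled ensembles.

\begin{proof}
The expected number of cycles of a fixed length is $O(1)$. Let $\xi\le1$ and $t=\lfloor(1+\xi)a\rfloor+1$. The expected number of sets of size $a$ that span $t$ edges is at most
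\[
\binom{Cn}{a}\binom{a^2+t}{t}(C/n)^t\le\big(C'(a/n)^\xi\big)^a ,
\]
where $C'$ depends only on $C$. For small $\delta$, the sum over $1\le a\le\delta n$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:max}
For fixed $k\ge3$ and $D$, w.h.p.\ every pseudocodeword has $\max z\le n^{-\Omega(1)}z(V)$.
\end{lemma}
\begin{proof}
Sparsity with $\xi=1/14$ gives $|N(A)|\ge(14k/15-1)|A|\ge0.6k|A|$ for all sets $A$ of at most $\delta n$ variables, for some $\delta>0$. Integrating over level sets, $\sum_{c\in N(A)}\max_{v\in A\cap N(c)}z_v\ge0.6k\,z(A)$. By \eqref{eq:cone}, the total weight in a check is at least twice its maximum. So $z(N(N(A)))\ge1.2\,z(A)$. Since $|N(N(A))|\le kD|A|$, we can iterate this $\Omega(\log n)$ times starting from any single variable.
\end{proof}

For $A,B\subseteq E$, let $n_J(A)$ count the sockets of $A$ in $J$-checks. Let $n_J(A,B)$ count the ordered pairs of distinct sockets, the first from $A$ and the second from $B$, that lie in a common $J$-check.

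\begin{lemma}\label{lem:disc}
Let $D>k\to\infty$. Fix $J\ge1$, $\delta>0$, a set $E$ of size $(\lambda+o(1))n/D$, and $A,B\subseteq E$. Except with probability $e^{-\Omega(m)}$, where the constant depends only on $J$ and $\delta$,
\[
\Big|n_J(A)-m\pi_JJ\frac{|A|}{|E|}\Big|\le\delta m,\qquad
\Big|n_J(A,B)-m\pi_JJ(J-1)\frac{|A||B|}{|E|^2}\Big|\le\delta m .
\]
W.h.p.\ these bounds hold for all $A$ and $B$ simultaneously.
\end{lemma}
\begin{proof}
The number of error sockets in a check is hypergeometric and converges in law to $\pi$. By symmetry among the error sockets, the two means are within $o(m)$ of the stated values. Expose the $k|E|\le m$ error sockets one at a time. Switching two edges changes either count by $O(J^2)$, so Azuma's inequality gives the tail bound. There are $4^{|E|}=e^{o(m)}$ pairs $(A,B)$.
\end{proof}

\section{More on the Threshold Functions}\label{app:K}

For an integer $S\ge0$ we have $S-S(S-1)\le1[S\text{ odd}]\le S$. Hence $J-J(J-1)a\le b_J(a)\le J$. Together with the linear program in Section~\ref{sec:below}, this shows that $b_J$ is continuous on $[0,1]$.

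Distributions with bounded relative entropy to $\pi$ form a tight family, uniformly in $\lambda\le1$, and $\KL$ is jointly lower semicontinuous. So the minimum defining $\KLas$ is attained, and $\KLas$ is lower semicontinuous. With $\theta\in(0,1)$ as in \eqref{eq:theta}, differentiation gives
\[
\KLP'(\lambda)=e^{-\lambda}\big(\ln\theta-(1-\lambda)(1-\theta)/\lambda\big)<0 .
\]

\begin{lemma}\label{lem:half}
$\min_a\sup_{J\ge2}b_J(a)=1/2$.
\end{lemma}
\begin{proof}
We have $b_2(a)=2(1-a)$. On $\{0,1,2,3\}$ we have $1[S\text{ odd}]\ge S(S-2)/3$, so $b_3(a)\ge2a-1$. Thus $b_2+b_3\ge1$.

Now take $a=3/4$, so that $b_2=1/2$. We describe symmetric distributions by the law of their sum. For $J=3$, give $0,2,3$ the probabilities $\frac1{16},\frac9{16},\frac38$. For $J=4$, give $2,3,4$ the probabilities $\frac38,\frac14,\frac38$. Both distributions are pairwise independent with mean $3/4$, so $b_3\le1/2$ and $b_4\le1/3$. For $J\ge5$, Lemma~\ref{lem:flex} applied to the complemented bits gives $b_J=0$.
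\end{proof}

\section{Proof of Theorem~\ref{thm:cap} for General Ensembles}\label{app:cap}

We show that successful decoding forces many short parity relations. Such relations cost rate, as in \cite{Gal62,SU03}. Choose an integer $r\ge4$ with $1/(r-2)\le p/4$. Let $\sigma=1-H\big((1-(1-2p)^r)/2\big)>0$, so that a parity of at most $r$ error bits has entropy at most $1-\sigma$. Put $L=\lceil2/\sigma\rceil$.

\paragraph{Eliminating Checks of Degree One and Two.}
Maintain a partition of the variables into live and dead classes, starting from live singletons. The \emph{reduced support} of a check is the set of live classes that it meets an odd number of times. Let $\mathcal H$ be the span of the checks, viewed as linear forms in $Z$ over $\mathbb F_2$. Apply the following steps until none is possible.
\begin{itemize}
\item If a reduced support has one class, declare that class dead. If it has two, merge them.
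\item If a live class has more than $L$ variables, declare it dead, and enlarge $\mathcal H$ by the form $Z_v$ for one of its variables. Let $u$ count the steps of this kind.
\end{itemize}
Throughout, $\mathcal H$ contains $Z_v$ for every dead $v$, and $Z_v+Z_w$ for all $v,w$ in the same live class.

At the end, every nonempty reduced support has at least three classes. These supports define a new parity-check graph on the live classes. A check used for a merge has empty reduced support afterwards. So the live classes, each taken with the checks that merged it, form disjoint connected sets of fewer than $2L$ vertices. The new graph is a subgraph of the one obtained by contracting these sets. Contraction does not increase the number of edges minus the number of vertices, and short cycles lift to short cycles. Hence the new family is locally sparse.

\paragraph{A Cheap Solution.}
Let $W$ be the set of variables that occur in some form of weight at most $r$ in $\mathcal H$. It contains all dead variables and all classes of size above one. Given $E$, require $Z=x\oplus1_E$ to vanish on dead variables and to be constant on live classes. What remains is a system of parity constraints on the new graph, in the bits $x_v$ of class representatives.

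Give a representative mean $1/2$ if it lies in $W$, and $1/(r-2)$ otherwise. A reduced support of size at most $r$ lies in $W$, so every check is flexible by Lemma~\ref{lem:flex}. Corollary~\ref{cor:flex} gives a solution to $\eta n$ rounds, for some $\eta$ independent of $E$. Each original variable is a function of at most one representative. We obtain a solution of the original instance with value at most $|W|/n+p/4+o(1)$. Since the decoder succeeds w.h.p., $|W|\ge pn/2$ for large $n$.

\paragraph{The Rate.}
Let $\rho$ be the dimension of the span of the forms of weight at most $r$ in $\mathcal H$. Then $\rho\ge|W|/r$. There are at least $Lu$ dead variables, so also $\rho\ge Lu$. Choose a basis of $\mathcal H$ that contains $\rho$ forms of weight at most $r$. The values of this basis on $1_E$ determine the syndrome, and so they determine $E$ w.h.p. Let $m_0$ be the rank of the original checks. Fano's inequality gives
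\[
nH(p)-o(n)\le m_0+u-\sigma\rho\le m_0-\frac{\sigma\rho}2\le m_0-\frac{\sigma pn}{4r}.
\]
The rate is $1-m_0/n$, so the theorem holds with $\gamma(p)=\sigma p/(4r)$.\qed

\end{document}
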